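\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Data}{\mathfrak{D}}
\newcommand{\Aut}{\mathcal{A}}
\newcommand{\Mach}{\mathcal{M}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\FOM}{\mathrm{FO}{+}\mathrm{MOD}}
\newcommand{\id}{\mathit{id}}
\newcommand{\rf}{\mathit{ref}}
\newcommand{\gate}{\mathit{gate}}
\newcommand{\tp}{\mathit{top}}
\newcommand{\pr}{\mathit{par}}
\newcommand{\val}{\mathit{val}}
\newcommand{\Test}{\mathit{Test}}
\newcommand{\op}{\mathsf{open}}
\newcommand{\cm}{\mathsf{comma}}
\newcommand{\cl}{\mathsf{close}}
\newcommand{\chk}{\mathsf{check}}
\newcommand{\seek}{\mathsf{seek}}
\newcommand{\skp}{\mathsf{skip}}
\newcommand{\eoex}{\hfill$\Diamond$}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{First-order separation of register automata is $\Sigma^0_2$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
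\institute{}
\maketitle

\begin{abstract}
Given two automata, is there a first-order sentence that holds in all executions of one and in no execution of the other? Over a finite alphabet, this separation problem is decidable by a theorem of Henckell. We show that it is undecidable over data words, and we determine its degree: it is $\Sigma^0_2$-complete, already for deterministic register automata with seven registers. The problem cannot be reduced to finite sets of data values either. Two such automata may be separable over every finite set of data values without being separable, and separability over every finite set is itself $\Pi^0_1$-complete. Undecidability persists when the logic is extended by modular counting.
\end{abstract}

\section{Introduction}

Executions of systems with unboundedly many processes are commonly modeled as \emph{data words}, whose positions carry a label and a value from an infinite set. A basic task of the theory is to relate logics, which specify such executions, to automata, which implement them. Bollig \cite{Bollig} showed that every specification in a local existential monadic second-order logic is realized by a class register automaton. Conversely, he showed that these automata are definable in monadic second-order logic. At the bottom of his hierarchy are the \emph{register automata} of Kaminski and Francez \cite{KF}. Their deterministic version is particularly well behaved: it is closed under boolean operations, and emptiness, inclusion and disjointness are decidable.

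We study the way back from automata to \emph{first-order} specifications, with order and data equality. For finite alphabets, two classical results describe it. The first decides \emph{definability}, i.e., whether a regular language is first-order definable \cite{Sch,MP}. The second, due to Henckell \cite{Henckell}, decides \emph{separability}, i.e., whether some first-order definable language contains one given regular language and is disjoint from another (see \cite{Almeida,PZ16} for this reading). Separability is the more general question. It is what definability becomes when the specification has to be correct only on executions that satisfy some assumption. It has also been the main tool for deciding levels of the quantifier alternation hierarchy \cite{PZ19}.

For data words, research has concentrated on exact correspondences. Benedikt, Ley and Puppis \cite{BLP} proved that first-order definability is undecidable for several variants of register automata, and decidable for deterministic ones if the logic compares data values only locally. Boja\'nczyk \cite{Boj} and Colcombet, Ley and Puppis \cite{CLP} characterized first-order definability for orbit-finite monoids, which are weaker than deterministic register automata. Pi\'orkowski \cite{Pio} recently gave a logic that captures non-deterministic register automata. None of these results settles whether Henckell's theorem extends to register automata. The standard undecidability proofs, which reduce from universality \cite{NSV}, give no hint, since universality is decidable for deterministic automata.

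\runin{Contribution.}
We show that Henckell's theorem does not extend, and we determine how far the problem is from being decidable.
\begin{itemize}
\item First-order separability of deterministic register automata is $\Sigma^0_2$-complete (Theorem~\ref{thm:main}). So neither separability nor inseparability is recursively enumerable.
\item Hardness holds for automata that are separable over every finite set of data values. In particular, finite restrictions do not determine separability, whereas they do determine emptiness and inclusion.
\item Separability over every finite set of data values is $\Pi^0_1$-complete (Theorem~\ref{thm:finite}). So there is no computable bound on the number of values needed to refute it.
\item Separability remains undecidable for first-order logic with modular counting (Theorem~\ref{thm:mod}).
\end{itemize}
Definability is the special case in which the two languages are complementary. Our theorems do not concern that case.

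The difficulty is that an automaton can follow only boundedly many data values, while the correctness of a computation is a conjunction of unboundedly many tests. We let the logic perform this conjunction. Our two automata read a sequence of blocks and disagree on the parity of its length. They enter the blocks at odd positions, where they find the same situation one level deeper. On the blocks at even positions, they run one test. A sentence cannot count modulo two, but it can exploit a block that fails the test, because such a block must be at an odd position. Hence only blocks that pass the test can confuse a sentence, and at depth $n$, the first $n$ tests are all in force.

Two ingredients are classical. We encode counters by matching increments and decrements through data values, as in \cite{BDMSS,DL}. We defeat sentences by nested conjunctions and disjunctions, as in proofs that the alternation hierarchy is strict \cite{BK,PZ19}. The parity mechanism just described, which combines the two in the absence of a stack, is the new element.

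\runin{Outline.}
Sections~\ref{sec:words}--\ref{sec:ra} fix data words, the logic and the automata. Section~\ref{sec:main} states the main theorem and gives the construction. Section~\ref{sec:tologic} builds separating sentences, and Section~\ref{sec:indist} shows when there are none. Section~\ref{sec:finite} deals with finite sets of data values, and Section~\ref{sec:concl} concludes. Modular counting is treated in the appendix.

\section{Data Words}\label{sec:words}

Fix a countably infinite set $\Data$ of \emph{data values}. Given a finite alphabet $\Sigma$ of \emph{labels}, a \emph{data word} is a finite sequence over $\Sigma\times\Data$. We write $\ell(i)$ and $d(i)$ for the label and the value at position $i$, and $\varepsilon$ for the empty sequence. One value per position will be enough for our lower bounds. For a language $L$ of data words and a finite set $A\subseteq\Data$, we let $L|_A=L\cap(\Sigma\times A)^*$. This is a language over a finite alphabet.

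\section{Logic}\label{sec:logic}

Formulas of $\FO$ are given by the grammar
\[\varphi\ ::=\ \ell(x)=a \mid d(x)=d(y) \mid x<y \mid x=y \mid \neg\varphi \mid \varphi\vee\varphi \mid \exists x\,\varphi\]
where $a\in\Sigma$ and variables range over positions. The \emph{rank} of a formula is its quantifier depth. A sentence \emph{separates} $L_1$ from $L_0$ if it holds in all words of $L_1$ and in no word of $L_0$. If there is such a sentence, then $L_0$ and $L_1$ are \emph{separable}.

We write $\FO[<]$ for the usual first-order logic on words over a finite alphabet. The languages $L_0$ and $L_1$ are \emph{separable over} $A$ if some $\FO[<]$ sentence separates $L_1|_A$ from $L_0|_A$. Over $\Sigma\times A$, the atom $d(x)=d(y)$ is a boolean combination of letter predicates. So separable languages are separable over every finite set.

\begin{example}
Let $L_1$ contain the words of even length whose first value is repeated later. Let $L_0$ contain the words of odd length whose first value is not repeated. Neither language is definable in $\FO$, but the sentence ``the first value is repeated'' separates them. If $L_0$ contained all words of odd length, the two would be disjoint but not separable. \eoex
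\end{example}

To prove inseparability, we use standard preorders on words over a finite alphabet. Fix $k\ge1$ and let $N=2^k$. For $i\ge1$, consider the $\FO[<]$ sentences of rank at most $k$, in negation normal form, such that the quantifiers on each branch form at most $i$ blocks, the first of which is existential and possibly empty. We write $u\lesssim_i v$ if every such sentence that holds in $u$ holds in $v$. The following properties are established by Ehrenfeucht--Fra\"iss\'e games (see \cite{PZ19}):
\begin{itemize}
\item[(P1)] $u\lesssim_i v$ and $u'\lesssim_i v'$ imply $uu'\lesssim_i vv'$;
\item[(P2)] $v^m\lesssim_i v^{m'}$ for all $m,m'\ge N$;
\item[(P3)] $u\lesssim_i v$ implies $v^{2N+1}\lesssim_{i+1}v^N u\,v^N$.
\end{itemize}
Moreover, $\varepsilon\lesssim_1 v$ for every $v$. If $u\lesssim_{k+1}v$, then $u$ and $v$ satisfy the same sentences of rank at most $k$, because both such a sentence and its negation are transferred from $u$ to $v$. We apply these preorders to data words by taking as the alphabet the finitely many letters that occur.

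\section{Register Automata}\label{sec:ra}

\begin{definition}
A \emph{register automaton} consists of a finite set of states, an initial state, a set of final states, a finite set $R$ of registers, and finitely many transitions $(q,g)\xrightarrow{a}(q',f)$. Here, $q$ and $q'$ are states and $a\in\Sigma$. The guard $g$ is a boolean combination of equalities between registers and the current value. The update $f$ is a partial mapping from $R$ to $R\cup\{\mathsf{current}\}$.
\end{definition}

Registers are initially undefined. A transition can be taken in state $q$ at a position with label $a$ if $g$ holds. It leads to $q'$ and simultaneously assigns to each register $r$ the value of $f(r)$. A word belongs to $L(\Aut)$ if some run of $\Aut$ reads it and ends in a final state. In the terminology of \cite{Bollig}, these are non-guessing class register automata that access only the direct predecessor of a position.

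The automaton is \emph{deterministic}, or a DRA, if at most one transition is enabled for every configuration and letter. When none is enabled, we say that it \emph{rejects}. For finite $A$, the language $L(\Aut)|_A$ is effectively regular.

\section{Separability by First-Order Specifications}\label{sec:main}

\begin{theorem}\label{thm:main}
The problem whether the languages of two given DRAs are separable is $\Sigma^0_2$-complete. It is $\Sigma^0_2$-hard even for DRAs with seven registers whose languages are disjoint and separable over every finite set of data values.
\end{theorem}

We reduce from a problem on deterministic two-counter machines \cite{Minsky}. A transition of such a machine has a source state, a target state, and an operation, which increments a counter, decrements a positive counter, or tests a counter for zero. \emph{The computation} of a machine $\Mach$ is its unique maximal sequence of transitions from the initial state with both counters zero. We assume that $\Mach$ has a distinguished state $q_*$.

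It is $\Sigma^0_2$-hard to decide whether the computation enters $q_*$ only finitely often. Indeed, a machine can enumerate a given recursively enumerable set and enter $q_*$ once for each new element, and finiteness of such sets is $\Sigma^0_2$-complete \cite{Rogers}.

\begin{proposition}\label{prop:main}
From $\Mach$, one can compute two DRAs with seven registers whose languages $L_0$ and $L_1$ are disjoint and satisfy the following.
\begin{itemize}
\item[(a)] If the computation enters $q_*$ finitely often, then $L_0$ and $L_1$ are separable.
\item[(b)] If it enters $q_*$ infinitely often, then they are not separable.
\item[(c)] In both cases, they are separable over every finite set of data values.
\end{itemize}
\end{proposition}

Before proving the proposition, we derive the theorem and two consequences.

\begin{proof}[of Theorem~\ref{thm:main}]
Separability says that there is a sentence $\varphi$ such that every data word satisfies a decidable condition. So the problem is in $\Sigma^0_2$. Hardness is given by Proposition~\ref{prop:main}. \qed
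\end{proof}

The upper bound uses only that membership of a word is decidable. Theorem~\ref{thm:main} therefore carries over to non-deterministic register automata and to class register automata with access to the direct predecessor.

\begin{corollary}
There are two DRAs whose languages are separable over every finite set of data values, but not separable. Moreover, no computable function of two separable DRAs bounds the least rank of a separating sentence.
\end{corollary}

\begin{proof}
For the first claim, take a machine that loops through $q_*$. For the second, note that one can list a finite set of sentences that covers a given rank up to equivalence. A computable bound would make separability a finite disjunction of $\Pi^0_1$ statements, contradicting Theorem~\ref{thm:main}. \qed
\end{proof}

The rest of this section constructs the two automata. Parts (a) and (c) are proved in Section~\ref{sec:tologic}, and part (b) in Section~\ref{sec:indist}.

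\runin{Stacks.}
A \emph{cell} $c$ consists of a transition of $\Mach$, a gate $\gate(c)\in\{\wedge,\vee\}$, and two data values $\id(c)$ and $\rf(c)$. It is \emph{special} if its transition enters $q_*$. A \emph{stack} is a finite sequence of cells. We let $\tp(x)$ be the id of the last cell of stack $x$, and we set $\tp(\varepsilon)=\bot$, where $\bot\notin\Data$. For $x=x'c$, we let $\pr(x)=\tp(x')$.

Let $c$ be a cell and $e\in\Data\cup\{\bot\}$. A stack $x$ \emph{passes} $\Test(e,c)$ if $x=x'c\,x''$ and the following hold:
\begin{itemize}
\item[T1] $\tp(x')=e$, and no cell of $x'$ or $x''$ has id $\id(c)$.
\item[T2] The source state of $c$ is the target state of the last cell of $x'$, or the initial state if $x'=\varepsilon$.
\item[T3] If $c$ decrements a counter, then $x'$ contains an increment of that counter whose id is $\rf(c)$, and $x'$ contains no decrement $c'$ with $\rf(c')=\rf(c)$.
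\item[T4] If $c$ increments a counter, then every zero test of that counter in $x''$ is preceded, in $x''$, by a decrement $c'$ with $\rf(c')=\id(c)$.
\end{itemize}
A DRA that holds $e$, $\id(c)$ and $\rf(c)$ in registers can run this test in one pass over $x$. The test is also expressible in $\FO$.

A stack $x$ \emph{respects} $p=c_1\ldots c_n$ if it passes $\Test(\tp(c_1\ldots c_{i-1}),c_i)$ for all $1\le i\le n$. A stack is \emph{valid} if it respects itself.

\begin{lemma}\label{lem:stack}
\begin{itemize}
\item[(i)] If $x$ respects $p$, then $p$ is a prefix of $x$, and each id of $p$ is the id of only one cell of $x$.
\item[(ii)] The transitions of a valid stack form a prefix of the computation.
\item[(iii)] Every finite prefix of the computation, with any choice of gates, underlies a valid stack $c_1\ldots c_n$. For $i\le j\le n$, the stack $c_1\ldots c_j$ respects $c_1\ldots c_i$.
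\end{itemize}
\end{lemma}

\begin{proof}
(i) By T1, the ids are unique, $c_1$ is the first cell of $x$, and $c_{i+1}$ follows the only cell with id $\id(c_i)$.

(ii) States match by T2. By T1 and T3, the references map the decrements injectively to earlier increments of the same counter. So every decrement finds its counter positive. By T4, at a zero test, all earlier increments of that counter are images of earlier decrements. So the counter is zero.

(iii) Choose distinct ids, and let each decrement refer to the latest unmatched increment of its counter. Conditions T1--T4 then hold, and they are preserved when $x''$ is shortened. \qed
\end{proof}

\runin{Segments.}
Our data words are sequences of \emph{items}. An item is either a \emph{leaf}, which is a single position with label $\top$, or a \emph{bracket} $\op(x)$, $\cm(x)$ or $\cl(x)$, where $x$ is a non-empty stack. We say that the bracket \emph{lists} $x$.

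A bracket is written as a letter indicating its kind, any number of padding letters, the cells of $x$, and an end letter. A cell takes two positions. The first carries its transition, its gate and its id, and the second carries its reference. All other data values are ignored. A bracket is \emph{marked} if its number of padding letters is odd. Each bracket has an \emph{entry value} and an \emph{exit value}:
\[
\begin{array}{c|ccc}
 & ~\op(x)~ & ~\cm(x)~ & ~\cl(x)~\\ \hline
\text{entry}~ & \pr(x) & \tp(x) & \tp(x)\\
\text{exit}~ & \tp(x) & \tp(x) & \pr(x)
\end{array}
\]
For a stack $p$, a sequence of items is a \emph{$p$-segment} if the following hold:
\begin{itemize}
\item[S1] Every bracket lists a stack that respects $p$ and is longer than $p$.
\item[S2] The exit value of each bracket is the entry value of the next bracket. The entry value of the first bracket and the exit value of the last are $\tp(p)$.
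\item[S3] The stack of every comma ends with a special cell.
\end{itemize}
In particular, a sequence without brackets is a $p$-segment. For $p=\varepsilon$, condition S1 is vacuous, so a DRA can check whether its input is an $\varepsilon$-segment.

Let $I(p)$ consist of $\bot$ and the ids of $p$. By Lemma~\ref{lem:stack}(i), every stack $x$ listed in a $p$-segment satisfies
\begin{equation}\tag{$*$}
\tp(x)\notin I(p),\qquad
\begin{cases}\pr(x)=\tp(p)&\text{if }|x|=|p|+1,\\ \pr(x)\notin I(p)&\text{otherwise.}\end{cases}
\end{equation}
Call a bracket \emph{outer} if $|x|=|p|+1$. By $(*)$, the brackets with entry value $\tp(p)$ are the outer opens, and those with exit value $\tp(p)$ are the outer closes. By S2, a $p$-segment thus factorizes uniquely into \emph{pieces}. A piece is either a leaf or a \emph{block}, which extends from an outer open to the next outer close. A block contains no further outer open or close.

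Consider a block that begins with $\op(pc)$. We call $c$ the \emph{cell} of the block. The block is \emph{honest} if the stacks of all its other brackets pass $\Test(\tp(p),c)$. These stacks then respect $pc$. In particular, the final bracket lists $pc$, so $pc$ is valid. Cutting at the outer commas, we see that an honest block has the form
\[\op(pc)\ u_1\ \cm(pc)\ u_2\ \cdots\ \cm(pc)\ u_s\ \cl(pc)\]
where $s\ge1$ and the $u_i$ are $pc$-segments. We call them the \emph{arguments} of the block. By S3, we have $s=1$ unless $c$ is special. Leaves and dishonest blocks are called \emph{irregular} pieces.

\runin{The Automata.}
For $b\in\{0,1\}$, automaton $\Aut_b$ will verify that its input evaluates to $b$. We call $\wedge$ \emph{universal} for $1$, and $\vee$ \emph{universal} for $0$. Between two items, $\Aut_b$ is in \emph{phase} $0$, in \emph{phase} $1$, or in one of the modes $\chk(e,c)$, $\seek(e)$ and $\skp(e)$. Below, $x$ is the stack of the current bracket, and in A1--A3, $c$ is its last cell.
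\begin{itemize}
\item[A1] In phase $0$, a leaf leads to phase $1$. An open leads to phase $0$ if it is marked or $\gate(c)$ is universal for $b$. Otherwise, it leads to $\seek(\id(c))$.
\item[A2] In phase $1$, a leaf is rejected. An open leads to $\chk(\pr(x),c)$.
\item[A3] In phase $1-b$, commas and closes are rejected. In phase $b$, a close leads to phase $1$. A comma leads to phase $0$ if $\gate(c)$ is universal for $b$, and to $\skp(\id(c))$ otherwise.
\item[A4] In mode $\chk(e,c)$, a bracket is rejected unless $x$ passes $\Test(e,c)$. If it is not rejected, a close with $\tp(x)=\id(c)$ leads to phase $0$.
\item[A5] In modes $\seek(e)$ and $\skp(e)$, a bracket is rejected unless $x$ has a cell with id $e$. In mode $\seek(e)$, a marked comma with $\tp(x)=e$ leads to phase $0$, and a close with $\tp(x)=e$ is rejected. In mode $\skp(e)$, a close with $\tp(x)=e$ leads to phase $1$.
\end{itemize}
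In A4 and A5, all other items leave the mode unchanged.

A segment is \emph{$b$-accepted} if $\Aut_b$, started in phase $0$, reads it and ends in phase $b$. We let $L_b$ be the set of $b$-accepted $\varepsilon$-segments. This language is recognized by a DRA with seven registers. Three hold the parameters of the mode, three hold the id and reference of the current cell and the id of the preceding cell, and one holds the last exit value for S2.

\begin{example}
Suppose the one-cell stack $c$ is valid, $c$ is special, and $\gate(c)=\vee$. Then $\op(c)\,\cm(c)\,\top\,\cl(c)$ is an honest block with arguments $\varepsilon$ and $\top$. Let only the comma be marked. Then $\Aut_1$ waits in mode $\seek(\id(c))$ until the comma, reads $\top$ from phase $0$ to phase $1$, and leaves the block in phase $1$. So the word is in $L_1$. \eoex
\end{example}

The automata have no stack, and they may lose track of the nesting inside a dishonest block. The next lemma says that this has no effect beyond the block. It is the reason why every bracket lists a whole stack.

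\begin{lemma}\label{lem:phase}
Suppose $\Aut_b$ starts reading a piece of a $p$-segment in phase $i$. If it does not reject, then it ends in phase $1-i$. For $i=1$, it rejects iff the piece is irregular.
\end{lemma}

\begin{proof}
For leaves, this is A1 and A2. So consider a block with cell $c$.

Let $i=1$. The automaton enters $\chk(\tp(p),c)$. A stack $x$ of the block that passes the test begins with $pc$ and has no second cell with id $\id(c)$. For such a stack, $\tp(x)=\id(c)$ iff the bracket is outer. So the automaton stays in this mode until it rejects or reads the final close. It rejects iff the block is dishonest, and otherwise it ends in phase $0$.

Let $i=0$, and let the final bracket be $\cl(pc')$. We distinguish cases by the situation just before this bracket.
\begin{itemize}
\item In phase $0$ or $1$, the automaton rejects or goes to phase $1$, by A3.
\item A mode $\chk(e,c'')$ was entered at an open of the block. This was not the first open, which was read in phase $0$. So it was not outer, and $e\notin I(p)$ by $(*)$. But $pc'$ can pass $\Test(e,c'')$ only if $e$ is the top of a proper prefix of $pc'$, which lies in $I(p)$. So the automaton rejects.
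\item In mode $\seek(e)$ or $\skp(e)$, the value $e$ is the top of a stack listed in the block. So $e\notin I(p)$ by $(*)$. Unless the automaton rejects, $e$ is an id of $pc'$, and hence $e=\id(c')$. By A5, it rejects or goes to phase $1$. \qed
\end{itemize}
\end{proof}

Number the pieces of a segment from $1$. By Lemma~\ref{lem:phase}, a segment is $b$-accepted iff
\begin{itemize}
\item[B1] its number of pieces is congruent to $b$ modulo $2$,
\item[B2] every even-numbered piece is an honest block, and
\item[B3] $\Aut_b$, started in phase $0$, rejects no odd-numbered piece.
\end{itemize}
By B1, the languages $L_0$ and $L_1$ are disjoint. For honest blocks, B3 is explained by the following lemma. An argument is \emph{marked} if the open or comma directly before it is marked.

\begin{lemma}\label{lem:block}
Let $\Aut_b$ read an honest block with cell $c$, starting in phase $0$. If $\gate(c)$ is universal for $b$, then it gets through iff all arguments are $b$-accepted. Otherwise, it gets through iff there is a marked argument and the first one is $b$-accepted.
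\end{lemma}

\begin{proof}
Suppose the automaton enters an argument in phase $0$ and does not reject it. By Lemma~\ref{lem:phase}, it is in a phase at the end of the argument. By A3, it survives the next bracket iff this phase is $b$. For a universal gate, it enters every argument in phase $0$, and the first claim follows.

Now let the gate not be universal. Every stack listed in an argument has a cell with id $\id(c)$, and this is not its last cell. So the modes $\seek(\id(c))$ and $\skp(\id(c))$ pass over arguments unchanged. The automaton therefore enters the first marked argument in phase $0$ and skips the others. If no argument is marked, it rejects the final close. \qed
\end{proof}

\section{From Automata to Logic}\label{sec:tologic}

We first define a function that separates $L_1$ from $L_0$ for every machine. We then show that it is first-order definable when the number of special cells is bounded.

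The \emph{pivot} of a $p$-segment $u$ is its first honest block that is not directly preceded by an irregular piece, if there is one. We define $\val(u)\in\{0,1\}$ by induction on the length of $u$.
\begin{itemize}
\item[V1] If $u$ has no pivot, then $\val(u)=1$ iff $u$ is non-empty and its last piece is irregular.
\item[V2] If the pivot has cell $c$ and arguments $u_1,\ldots,u_s$, then $\val(u)$ is the result of applying $\gate(c)$ to $\val(u_1),\ldots,\val(u_s)$.
\end{itemize}

\begin{lemma}\label{lem:value}
If a $p$-segment $u$ is $b$-accepted, then $\val(u)=b$.
\end{lemma}

\begin{proof}
We use induction on the length of $u$. By B2, no odd-numbered piece is directly preceded by an irregular one.

If there is no pivot, then all odd-numbered pieces are irregular, while all even-numbered ones are honest. So the last piece is irregular iff the number of pieces is odd. By B1 and V1, $\val(u)=b$.

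If there is a pivot, then its number is odd. Otherwise, the piece before it would be an odd-numbered honest block, and would qualify earlier. By B3, Lemma~\ref{lem:block} applies to the pivot. If its gate is universal for $b$, then all arguments have value $b$, by induction. If not, then at least one has. In both cases, V2 gives $\val(u)=b$. \qed
\end{proof}

The recursion in V2 has unbounded depth. However, it branches only at special cells, and the stacks allow a formula to follow it from one special cell to the next.

\begin{lemma}\label{lem:fo}
For every $r\ge0$, there is an $\FO$ sentence $\varphi_r$ with the following property. Let $u$ be a $p$-segment in which every listed valid stack has at most $r$ special cells after its prefix $p$. Then $u\models\varphi_r$ iff $\val(u)=1$. The rank of $\varphi_0$ does not depend on $\Mach$.
\end{lemma}

\begin{proof}
Represent items and cells by their first positions. If $u$ has a bracket, then $\tp(p)$ is the entry value of the first one. By $(*)$, a bracket is outer iff its stack $x$ satisfies $\pr(x)=\tp(p)$. Hence the pieces, honesty, the pivot, the arguments of an honest block, and the condition in V1 are definable by formulas that do not depend on $p$. By relativization, these formulas can be applied to factors of $u$.

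The \emph{spine} of $u$ is the following maximal sequence of nested honest blocks. The first, $\beta_1$, is the pivot of $u$. If the cell of $\beta_i$ is not special, then $\beta_{i+1}$ is the pivot of its only argument. We claim that the spine is definable.

The \emph{interior} of an open $o$ is the factor strictly between $o$ and the next close whose stack has the same value of $\pr$. Let $o$ be an open of $u$ that lists $p\,c_1\ldots c_j$. Let $o_i$ be the last open of $u$, at or before $o$, whose stack has top $\id(c_i)$. Note that $o_j=o$. Consider the following condition on $o$:
\begin{quote}
All $o_i$ exist, and $o_1$ opens the pivot of $u$. For all $i<j$, the last cell listed by $o_i$ is not special, and $o_{i+1}$ opens the pivot of the interior of $o_i$.
\end{quote}
This is a first-order condition, since it only requires quantifying over adjacent cells of $o$. If it holds, then $o_i$ opens $\beta_i$ for all $i\le j$, by induction on $i$. Conversely, suppose $o$ opens $\beta_j$. Then $o$ lists $p\,c_1\ldots c_j$, where $c_i$ is the cell of $\beta_i$, and $o$ lies in $\beta_i$ for all $i\le j$. By $(*)$, no bracket in an argument of $\beta_i$ has top $\id(c_i)$. So $o_i$ opens $\beta_i$, and the condition holds. This proves the claim.

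A gate applied to one argument returns that argument. We can therefore define $\varphi_r$ by induction on $r$, as follows.
\begin{itemize}
\item If the spine is empty, apply V1 to $u$.
\item If the cell of the last block of the spine is not special, apply V1 to the argument of that block, which has no pivot.
\item If this cell is special, apply its gate to the truth values of $\varphi_{r-1}$ on the arguments of that block. This takes one universal or existential quantification over arguments. For $r=0$, omit this case.
\end{itemize}
In the last case, the block is honest, so its close lists a valid stack $p'$ that has a special cell after $p$. Hence $r\ge1$. Moreover, the arguments are $p'$-segments that satisfy the hypothesis for $r-1$. So $\varphi_r$ is correct. Finally, $\Mach$ enters $\varphi_0$ only through boolean combinations of label tests. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:main}(a) and (c)]
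If the computation enters $q_*$ exactly $r$ times, then valid stacks have at most $r$ special cells, by Lemma~\ref{lem:stack}(ii). By Lemmas~\ref{lem:value} and \ref{lem:fo}, $\varphi_r$ separates $L_1$ from $L_0$.

For (c), let $A$ be finite. The ids of a valid stack are distinct, so a valid stack with values in $A$ has at most $|A|$ cells. Hence $\varphi_{|A|}$ separates $L_1|_A$ from $L_0|_A$. \qed
\end{proof}

\section{Indistinguishable Executions}\label{sec:indist}

\begin{proof}[of Proposition~\ref{prop:main}(b)]
Fix $k\ge1$ and $N=2^k$. We construct a word of $L_0$ and a word of $L_1$ that satisfy the same sentences of rank at most $k$.

By Lemma~\ref{lem:stack}(iii), there is a valid stack $c_1\ldots c_n$ with exactly $k$ special cells whose gates, read from the last special cell to the first, are $\wedge,\vee,\wedge,\ldots$ Let $p_j=c_1\ldots c_j$. We write unmarked brackets with $N$ padding letters and marked ones with $N+1$, and we use one fixed value at all positions whose value is ignored. By (P1) and (P2), changing marks preserves every preorder $\lesssim_i$ in both directions.

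For $j=n,\ldots,0$ and $b\in\{0,1\}$, we define a $b$-accepted $p_j$-segment $u_j^b$. Start with $u_n^0=\varepsilon$ and $u_n^1=\top$. Given $u_j^0$ and $u_j^1$, we define a block $\beta_j^b$ as follows.
\begin{itemize}
\item If $c_j$ is not special, let $\beta_j^b=\op(p_j)\,u_j^b\,\cl(p_j)$, where the open is marked.
\item If $c_j$ is special, let $a\in\{0,1\}$ be such that $\gate(c_j)$ is universal for $a$. With $s=\cm(p_j)$, let
\[\beta_j^b=\op(p_j)\ (u_j^a\,s)^N\ u_j^b\,s\ (u_j^a\,s)^N\ u_j^a\ \cl(p_j)\,,\]
except that we mark the comma directly before the displayed $u_j^b$. The open and all other outer commas are unmarked.
\end{itemize}
Then we set $u_{j-1}^b=(\beta_j^b)^{N+b}$.

Every bracket of $\beta_j^b$ lists some $p_i$ with $i\ge j$. By Lemma~\ref{lem:stack}(iii), $u_{j-1}^b$ is a $p_{j-1}$-segment and all its blocks are honest. By Lemma~\ref{lem:block}, $\Aut_b$ gets through $\beta_j^b$ from phase $0$. Indeed, if the gate is universal for $b$, then all arguments equal $u_j^b$, and otherwise the only marked argument does. Since $N$ is even, B1--B3 hold, and $u_{j-1}^b$ is $b$-accepted. In particular, $u_0^b\in L_b$.

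It remains to compare the two words. Suppose $u_j^{1-a}\lesssim_i u_j^a$ for some $a\in\{0,1\}$.
\begin{itemize}
\item If $c_j$ is not special, then $u_{j-1}^{1-a}\lesssim_i u_{j-1}^a$, by (P1) and (P2).
\item Let $c_j$ be special, with a gate that is universal for $a$. Apply (P3) to $u=u_j^{1-a}s$ and $v=u_j^a s$. Since marks do not matter, (P1) gives $\beta_j^a\lesssim_{i+1}\beta_j^{1-a}$. By (P1) and (P2), we obtain $u_{j-1}^a\lesssim_{i+1}u_{j-1}^{1-a}$.
\end{itemize}
Initially, $u_n^0\lesssim_1u_n^1$. Each special cell reverses the direction and raises the index, and by our choice of gates, the second case applies at every special cell. After $k$ special cells, $u_0^0$ and $u_0^1$ are related by $\lesssim_{k+1}$ in one direction. So no sentence of rank at most $k$ separates $L_1$ from $L_0$. As $k$ was arbitrary, they are not separable. \qed
\end{proof}

\section{Finite Sets of Data Values}\label{sec:finite}

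The witnesses in Section~\ref{sec:indist} use more and more data values as the rank grows. One might hope to recover decidability by asking only for separability over every finite set of values, a condition that Henckell's algorithm can test set by set. A variant of the construction rules this out. We say that a machine \emph{halts} if its computation enters a \emph{halting state}, i.e., a state without outgoing transitions.

\begin{theorem}\label{thm:finite}
There is a constant $k_0$ such that, from a two-counter machine, one can compute two DRAs with seven registers and disjoint languages that satisfy the following.
\begin{itemize}
\item[(a)] If the machine does not halt, then a sentence of rank $k_0$ separates the languages.
\item[(b)] If it halts, then they are inseparable over some finite set of data values.
\end{itemize}
Consequently, separability of DRAs over every finite set of data values is $\Pi^0_1$-complete.
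\end{theorem}

\begin{proof}
Let $q_*$ be a new state that no transition enters, so that there are no special cells. Call a cell \emph{halting} if its transition enters a halting state. We change A3 in one point: a close whose last cell is halting leads from \emph{either} phase to phase $1$. Lemma~\ref{lem:phase} and its proof remain valid, and so do B1--B3 and disjointness. Lemma~\ref{lem:block} remains valid for blocks whose cell is not halting.

If the machine does not halt, then no valid stack has a halting cell. So no honest block has one, and Lemma~\ref{lem:value} holds as before. By Lemma~\ref{lem:fo}, $\varphi_0$ is a separating sentence.

If the machine halts, let $c_1\ldots c_n$ be a valid stack for the whole computation. Repeat the construction of Section~\ref{sec:indist} with $u_n^0=u_n^1=\varepsilon$. By the modified rule, both automata get through $\beta_n^0=\beta_n^1$ from phase $0$. As before, we obtain $u_0^b\in L_b$. By (P1) and (P2), the words $u_j^0$ and $u_j^1$ are related by $\lesssim_{k+1}$ for all $j$. They use only the values of $c_1\ldots c_n$ and the one fixed value, and this finite set does not depend on $k$. This proves (b).

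Hardness for $\Pi^0_1$ follows. For the upper bound, only the size of $A$ matters, and for each size, separability of the regular languages $L_0|_A$ and $L_1|_A$ is decidable \cite{Henckell,PZ16}. \qed
\end{proof}

\begin{corollary}
No computable function of two DRAs bounds the size of a least set of data values over which they are inseparable, when there is such a set. Moreover, separability of DRAs is undecidable for every fragment of $\FO$ that contains all sentences of rank at most $k_0$.
\end{corollary}

\begin{proof}
With such a bound, Henckell's algorithm would distinguish the two cases of Theorem~\ref{thm:finite}. An algorithm for such a fragment would distinguish them, too. \qed
\end{proof}

\section{Conclusion}\label{sec:concl}

For deterministic register automata, it is decidable whether two languages are disjoint, but it is $\Sigma^0_2$-complete whether a first-order sentence can tell them apart. The theory of first-order separation fails to lift to data words in two ways: finite sets of data values do not capture the problem, and they admit no computable cutoff.

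We did not try to minimize the number of registers, and we do not know whether separability is decidable for one register. Our separating sentences use the linear order. It would be interesting to settle the problem for the local first-order logic of \cite{Bollig}, where Hanf's theorem applies, and for the two-variable logic of \cite{BDMSS}.

\appendix
\section*{A.~~Modular Counting}

Our automata differ only in a parity, so one may wonder whether counting quantifiers remove the difficulty. Let $\FOM$ extend $\FO$ by quantifiers that state that the number of positions satisfying a formula is congruent to $i$ modulo $m$, for constants $i$ and $m$. Over a finite alphabet, this logic defines exactly the languages recognized by finite monoids all of whose subgroups are solvable \cite{STT}.

\begin{theorem}\label{thm:mod}
It is undecidable whether the languages of two given DRAs are separated by an $\FOM$ sentence.
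\end{theorem}

\begin{proof}
We modify the construction of Theorem~\ref{thm:finite}, using that $S_4$ is solvable and $S_5$ is not. Segments now have no leaves and no commas, and gates and marks are ignored. The label of every close also carries a permutation $\sigma$ of $\{0,\ldots,4\}$. The \emph{permutation of a block} is that of its final close. There are five phases, and $\Aut_b$ works as follows.
\begin{itemize}
\item In phase $0$, an open leads to phase $0$.
\item In phase $i\ne0$, an open leads to a check mode as in A2 and A4, which also remembers $i$. The close that ends this mode leads to phase $\sigma(i)$.
\item In phase $i$, a close leads to phase $\sigma(0)$ if $i=b$ or its last cell is halting. Otherwise, it is rejected.
\end{itemize}
Again, $L_b$ consists of the $\varepsilon$-segments that lead from phase $0$ to phase $b$. The proof of Lemma~\ref{lem:phase} shows that a block with permutation $\sigma$ leads from phase $i$ to phase $\sigma(i)$ unless it is rejected, and that for $i\ne0$, it is rejected iff it is dishonest. Consequently, from phase $0$, the automaton gets through an honest block with a non-halting cell iff its argument is $b$-accepted.

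\smallskip
\emph{Suppose the machine does not halt.} Consider the following finite automaton, which reads the sequence of blocks of a segment. It has initial state $0$, states $1,\ldots,4$, and an absorbing state $\mathsf{stop}$. A dishonest block with permutation $\sigma$ sends every state except $\mathsf{stop}$ to $\sigma(0)$. An honest one sends $i\in\{1,\ldots,4\}$ to $\sigma(i)$, and $0$ to $\mathsf{stop}$.

A word that contains a dishonest block has at most one state other than $\mathsf{stop}$ in its image. A non-empty word of honest blocks sends $0$ to $\mathsf{stop}$. Hence every non-trivial subgroup of the transition monoid embeds in $S_4$. By \cite{STT}, and since blocks and honesty are $\FO$-definable, the state reached after each block is $\FOM$-definable.

Redefine the pivot as the block at which $\mathsf{stop}$ is first entered. Let $\val(u)$ be the value of the argument of the pivot. If there is no pivot, let $\val(u)=1$ iff the finite automaton ends in state $1$. On a $b$-accepted segment, the finite automaton follows the phases of $\Aut_b$ up to the pivot. So either there is no pivot and it ends in state $b$, or the pivot is an honest block that is read in phase $0$ and has a $b$-accepted argument. By induction, $b$-accepted segments have value $b$. The definition of the spine in Lemma~\ref{lem:fo} applies to the new pivot without change. So an $\FOM$ sentence defines $\val$ and separates $L_1$ from $L_0$.

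\smallskip
\emph{Suppose the machine halts.} Let $c_1\ldots c_n$ be a valid stack for the whole computation, with prefixes $p_j$, and let $A$ be its set of data values. Assume that some $\FOM$ sentence separates the languages. On words with values in $A$, its language is recognized by a morphism $h$ into a finite monoid $M$ whose subgroups are solvable.

We construct $p_j$-segments $u_j^0$ and $u_j^1$, with values in $A$, such that $h(u_j^0)=h(u_j^1)$, and such that $u_j^b$ is $b$-accepted for $j<n$. Let $u_n^0=u_n^1=\varepsilon$. Given $u_j^b$, let $\beta^b(\sigma)=\op(p_j)\,u_j^b\,\cl(p_j)$, where the close carries $\sigma$. This block is honest, and its image under $h$ does not depend on $b$. It takes $\Aut_b$ from every phase $i$ to $\sigma(i)$. For $j=n$ and $i=0$, this uses that $c_n$ is halting.

The pairs $(h(\beta^b(\sigma)),\sigma)$ generate a submonoid of $M\times S_5$ that projects onto $S_5$. Being finite, it contains a group $G$ that projects onto $S_5$. The image of $G$ in $M$ is solvable. So the kernel of $G\to M$ projects onto a normal subgroup of $S_5$ with solvable quotient, and this subgroup contains $A_5$. We thus find two sequences $z^0$ and $z^1$ of permutations that yield the same element of $M$, such that applying $z^b$ takes $0$ to $b$. Let $u_{j-1}^b$ be the concatenation of the blocks $\beta^b(\sigma)$ along $z^b$. It has the required properties.

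In the end, $u_0^0\in L_0$ and $u_0^1\in L_1$ have the same image under $h$, a contradiction. So the languages are separated by an $\FOM$ sentence iff the machine does not halt. \qed
\end{proof}

\end{document}
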